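\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

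\begin{document}

\title{Proper splittings of good moduli spaces via the splitting principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bejleri, Elmanto and Satriano that a good moduli space $\cX\to Y$ acquires a section over an alteration of $Y$. The proof shows more: $\cX$ is the image of a scheme that is proper over $Y$.
\end{abstract}

\maketitle

\section{Introduction}

A stack of finite type with finite stabilizers has a finite cover by a scheme \cite[Theorem 2.7]{EHKV}, so its moduli space carries a family after a finite base change. Bejleri, Elmanto and Satriano \cite{BES} proved a counterpart for stacks with a good moduli space, whose stabilizers may have positive dimension, and used it to extend Koll\'ar's ampleness lemma. Their proof passes through Kirwan desingularization for stacks, the structure of reductive gerbes, regular alterations and Brauer groups.

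This paper gives a proof that needs none of these. We repeat a single construction, the semistable locus in the projectivization of a coherent sheaf, until the stabilizers are finite. The argument is the same in every characteristic and over every Noetherian base.

\subsection{Splittings and proper covers}

As in \cite{BES}, an \emph{alteration} of a Noetherian algebraic space $Z$ is a proper, surjective, generically finite morphism $Z'\to Z$ under which each irreducible component of $Z'$ dominates one of $Z$.

\begin{theorem}[{\cite[Theorem 1.1]{BES}}]\label{thm:splitting}
Let $S$ be a Noetherian scheme, $\cX$ an Artin stack of finite type over $S$, and $\pi\colon\cX\to Y$ a good moduli space. Assume that $\cX$ has affine stabilizers and that $\pi$ has separated diagonal. Let $Z$ be a separated algebraic space over $S$ and $f\colon Z\to Y$ a morphism of finite type. Then there is a commutative square
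\[
\xymatrix{Z'\ar[r]^-{s}\ar[d]_-{g} & \cX\ar[d]^-{\pi}\\ Z\ar[r]^-{f} & Y}
\]
in which $g$ is an alteration.
\end{theorem}

We deduce this in a few lines from the following statement. It drops generic finiteness, and in exchange reaches every point of the stack.

\begin{theorem}\label{thm:cover}
For $\pi\colon\cX\to Y$ as in Theorem \ref{thm:splitting}, there is a scheme $P$ and a surjective morphism of finite type $P\to\cX$ such that $P\to Y$ is proper.
\end{theorem}

\begin{remark}\label{rmk:main}
\begin{enumerate}[(i)]
\item In Theorem \ref{thm:splitting} we may take $Z'$ to be a scheme whose generic points map to \emph{polystable} points of $\cX$, that is, points closed in their fibers over $Y$. This is the form used for the ampleness lemma in \cite[\S5]{BES}.
\item The local structure theory of \cite{AHR} enters only through the fact that $\pi$ has affine diagonal, which is also the starting point of \cite[\S3]{BES}. If the diagonal is already known to be affine, \cite{AHR} is not needed.
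\end{enumerate}
\end{remark}

Theorem \ref{thm:cover} also lets us prescribe the splitting generically. The next result is \cite[Theorem 1.4]{BES} with two hypotheses removed: there $S$ is of finite type over a quasi-excellent scheme of dimension at most $3$, and the generic point must map to a polystable point.

\begin{theorem}\label{thm:rational}
In Theorem \ref{thm:splitting}, suppose that $Z$ is irreducible and that $\widetilde f\colon Z\dashrightarrow\cX$ is a lift of $f$ over a dense open subspace. Then $g$ and $s$ can be chosen so that $s\cong\widetilde f g$ on a dense open subspace of $Z'$.
\end{theorem}

\subsection{The method and its relation to earlier work}

Let $\cF$ be a coherent sheaf on $\cX$. The semistable locus $\bP(\cF)^{\sst}$ has a good moduli space that is proper over $Y$. At a semistable point some local section of some $\cO(m)$, $m>0$, is nonzero, so the stabilizer acts on $\cO(1)$ through a character of finite order. Now repeat with the kernel of $\cF\to\cO(1)$, as in the splitting principle. In the end $\cF$, modulo torsion, is filtered by line bundles on which all stabilizers act with finite order. For a suitable $\cF$ this forces the stabilizers to be finite.

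The danger is that a semistable locus may be empty, as it is for the tautological line bundle on $B\bG_m$. This cannot happen if $\pi$ is birational and $\cF$ has positive rank. One preliminary use of the same construction makes $\pi$ birational.

The proof in \cite{BES}, which builds on \cite[Theorem 14.11]{ABB}, is the only other proof of Theorem \ref{thm:splitting} that we know. It reduces to gerbes by the main theorem of Edidin and Rydh \cite[Theorem 2.11]{ER}, a generalization of \cite{Kirwan}. It then passes to $\bG_m$-gerbes using rigidification, bands and centers of reductive group schemes, and isotriviality of tori. Finally it trivializes these using regular alterations \cite{Temkin}, available after Noetherian approximation, and the injectivity of the Brauer group of a regular scheme into that of its function field. Below, Proposition \ref{prop:birational} takes the place of all the work on gerbes, and Propositions \ref{prop:flag} and \ref{prop:finite} take the place of the Edidin--Rydh theorem. We can do without that theorem because our modifications of $\cX$ need not be canonical or birational.

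Several ingredients are borrowed. The stack $\bP(\cF)^{\sst}$ is an instance of the saturated Proj of \cite[Definition 3.1]{ER}, and the first assertion of Lemma \ref{lem:ss} is \cite[Proposition 3.4]{ER}; we include its short proof. The idea of using flag varieties to remove strictly semistable points goes back to Seshadri \cite{Seshadri}; see also \cite{SS}. Recognizing a faithful vector bundle by an algebraic space immersed in it comes from \cite[Lemma 2.12]{EHKV}. For related extension results over discrete valuation rings and for families of curves, see \cite{BIS} and \cite{DLI}.

\section{Preliminaries on semistable loci}\label{sec:prelim}

We follow the conventions of \cite{Alper,EHKV}: algebraic spaces are quasi-separated, and stacks have quasi-compact and separated diagonal. Throughout, $\cX$ is an Artin stack of finite type over the Noetherian scheme $S$, and $\pi\colon\cX\to Y$ is a good moduli space. Thus $\pi_*$ is exact on quasi-coherent sheaves and $\pi_*\cO_\cX=\cO_Y$. We use four basic properties.
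\begin{enumerate}
\item[(G1)] The map $\pi$ is surjective, and its base change along any morphism of algebraic spaces is a good moduli space \cite[Theorem 4.16(i), Proposition 4.7]{Alper}.
\item[(G2)] For a quasi-coherent $\cO_\cX$-algebra $\cA$, the map $\Spec_\cX\cA\to\Spec_Y\pi_*\cA$ is a good moduli space \cite[Lemma 4.14]{Alper}. In particular, a closed substack of $\cX$ has a closed subspace of $Y$ as its good moduli space.
\item[(G3)] The space $Y$ is Noetherian, and $\pi_*$ preserves coherence \cite[Theorem 4.16(x)]{Alper}.
\item[(G4)] If $\cX$ is an algebraic space, then $\pi$ is an isomorphism, by Serre's criterion \cite[Proposition 3.3]{Alper}.
\end{enumerate}
Apart from general facts about stacks, we quote only two further results, and use each once.
\begin{enumerate}
\item[(A)] If $\cX$ has affine stabilizers, then $\pi$ has affine diagonal \cite[Theorem 6.1]{AHR}.
\item[(B)] A stack of finite type over $S$ with quasi-finite diagonal admits a finite surjective morphism from a scheme \cite[Theorem 2.7]{EHKV}.
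\end{enumerate}

For a coherent sheaf $\cF$ on $\cX$, write $\bV(\cF)=\Spec_\cX\Sym\cF$ and $\bP(\cF)=\Proj_\cX\Sym\cF$. On $\bP(\cF)$ the pullback of $\cF$ surjects onto the line bundle $\cO(1)$.

\begin{lemma}\label{lem:embed}
Let $\cX_0\subset\cX$ be open, and let $W\to\cX_0$ be a quasi-affine (resp.\ affine) morphism of finite type. Then there is a coherent sheaf $\cF$ on $\cX$ and an immersion (resp.\ a closed immersion) $W\to\bV(\cF|_{\cX_0})$ over $\cX_0$.
\end{lemma}

\begin{proof}
Let $p\colon W\to\cX$ be the composite, and choose a smooth surjection $T\to\cX_0$ with $T$ affine. The scheme $W_T$ is quasi-affine (resp.\ affine) and of finite type over $T$, so finitely many global functions define an immersion (resp.\ a closed immersion) $W_T\to\bA^r_T$. By flat base change, these functions are sections of $(p_*\cO_W)|_T$. Since $p_*\cO_W$ is the filtered union of its coherent subsheaves \cite[Proposition 15.4]{LMB}, they are sections of $\cF|_T$ for some coherent $\cF\subset p_*\cO_W$. This inclusion defines a map $W\to\bV(\cF|_{\cX_0})$, and our immersion factors as $W_T\to\bV(\cF|_T)\to\bA^r_T$. The second arrow is separated, so the first is an immersion (resp.\ a closed immersion). This property descends along $T\to\cX_0$.
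\end{proof}

Put $\cA=\Sym\cF$. The homomorphism $\pi^*\pi_*\cA\to\cA$ defines a morphism
\[
\rho\colon\bP(\cF)^{\sst}\longrightarrow Q:=\Proj_Y\pi_*\cA
\]
on an open substack of $\bP(\cF)$, the \emph{semistable locus}. The construction commutes with \'etale base change on $Y$, and for affine $Y$ it reads as follows. Each $b\in\Gamma(\cX,\Sym^m\cF)$ with $m>0$ gives a section of $\cO(m)$, with nonvanishing locus
\[
D(b)=\Spec_\cX\cA[b^{-1}]_0\subset\bP(\cF).
\]
The semistable locus is the union of the $D(b)$, and $D(b)$ is the preimage under $\rho$ of the standard chart $D_+(b)\subset Q$.

Call a line bundle on a stack \emph{pointwise torsion} if the stabilizer of each geometric point acts on the fiber through a character of finite order. This property is preserved by pullback.

\begin{lemma}\label{lem:ss}
The map $\rho$ is a good moduli space, $Q\to Y$ is proper, and $\cO(1)$ is pointwise torsion on $\bP(\cF)^{\sst}$.
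\end{lemma}

\begin{proof}
All three assertions are \'etale local on $Y$, so let $Y=\Spec R$ and $B=\Gamma(\cX,\cA)$. Global sections commute with filtered colimits, so $\Gamma(\cX,\cA[b^{-1}]_0)=B[b^{-1}]_0$. By (G2), each $D(b)\to D_+(b)$ is a good moduli space, and hence so is $\rho$.

By (G2) again, $\Spec B$ is the good moduli space of $\bV(\cF)$, so $B$ is Noetherian by (G3). A Noetherian graded ring is finitely generated over its degree zero part, which here is $R$. Thus $Q=\Proj B$ is proper over $Y$.

Finally, if $b$ has degree $m$, then it trivializes $\cO(1)^{\otimes m}$ on $D(b)$.
\end{proof}

\section{Proof of Theorems \ref{thm:splitting} and \ref{thm:cover}}

We keep the notation of Section \ref{sec:prelim}. Up to and including Proposition \ref{prop:finite}, the stack $\cX$ is integral. We say that $\pi$ is \emph{birational} if it is an isomorphism over a nonempty open subspace of $Y$.

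\begin{definition}
A \emph{model} of $\cX$ is an integral stack $\cX'$ together with a commutative square
\[
\xymatrix{\cX'\ar[r]^-{h}\ar[d]_-{\pi'} & \cX\ar[d]^-{\pi}\\ Y'\ar[r] & Y}
\]
in which $h$ is dominant, representable and of finite type, $\pi'$ is a birational good moduli space, and $Y'\to Y$ is proper.
\end{definition}

A model of a model of $\cX$ is a model of $\cX$. Note that $Y'$ may have larger dimension than $Y$. All our models are built from the next lemma.

\begin{lemma}\label{lem:closure}
Let $\cF$ be a coherent sheaf on $\cX$, let $Y_0\subset Y$ be an affine open subspace with preimage $\cX_0$, and let $b\in\Gamma(\cX_0,\cF)$. Suppose that $U$ is a closed substack of $D(b)\subset\bP(\cF|_{\cX_0})$, and that $U$ is an integral scheme dominating $\cX$. Then the reduced closure $\cX'$ of $U$ in $\bP(\cF)^{\sst}$ is a model of $\cX$.
\end{lemma}

\begin{proof}
The stack $\cX'$ is integral, and $\cX'\to\cX$ is dominant, representable and of finite type. By Lemma \ref{lem:ss} and (G2), it has a good moduli space $\pi'\colon\cX'\to Y'$ with $Y'$ closed in $Q$, hence proper over $Y$. The preimage of the open subspace $Y'\cap D_+(b)$ is $\cX'\cap D(b)=U$. Since $U$ is a scheme, (G1) and (G4) show that $\pi'$ is an isomorphism over $Y'\cap D_+(b)$.
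\end{proof}

\begin{proposition}\label{prop:birational}
If $\pi$ has affine diagonal, then $\cX$ has a model.
\end{proposition}

\begin{proof}
A Noetherian algebraic space contains a dense open subscheme, so there is a nonempty affine open $Y_0\subset Y$. Let $\cX_0$ be its preimage, and choose a smooth morphism $U\to\cX_0$ from an integral affine scheme. This morphism is open, hence dominant. It is affine because $U\to Y_0$ and the diagonal of $\pi$ are affine. By Lemma \ref{lem:embed}, $U$ is closed in $\bV(\cG|_{\cX_0})$ for some coherent sheaf $\cG$ on $\cX$. Now $\bV(\cG|_{\cX_0})$ is the chart $D(b)$ for the section $b=(0,1)$ of $\cG\oplus\cO_\cX$, so Lemma \ref{lem:closure} applies.
\end{proof}

The next result is our splitting principle.

\begin{proposition}\label{prop:flag}
Suppose that $\pi$ is birational, and let $\cF$ be a coherent sheaf on $\cX$ of generic rank $n$. Then there is a model $h\colon\cX'\to\cX$ and a filtration by coherent subsheaves
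\[
\cF_0\subset\cF_1\subset\dots\subset\cF_n=h^*\cF
\]
such that $\cF_0$ vanishes on a dense open substack and each $\cL_i=\cF_i/\cF_{i-1}$ is a pointwise torsion line bundle.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, take $\cX'=\cX$. For $n>0$, choose a nonempty affine open $Y_0\subset Y$ over which $\pi$ is an isomorphism and $\cF$ is free, and let $b$ be a member of a basis. Then $D(b)\cong\bA^{n-1}_{Y_0}$ is an integral scheme dominating $\cX$. Lemma \ref{lem:closure} with $U=D(b)$ gives a model $h_1\colon\cX_1\to\cX$ contained in $\bP(\cF)^{\sst}$. On it there is an exact sequence
\[
0\to\cK\to h_1^*\cF\to\cO(1)\to0,
\]
where $\cO(1)$ is pointwise torsion by Lemma \ref{lem:ss}. As $h_1$ is dominant, $\cK$ has generic rank $n-1$. By induction, the pullback of $\cK$ to some model $\cX'$ of $\cX_1$ has a filtration of the required kind. The sequence remains exact on $\cX'$ because $\cO(1)$ is locally free, and it supplies the last step of the filtration.
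\end{proof}

\begin{proposition}\label{prop:finite}
If $\pi$ has affine diagonal, then $\cX$ has a model with finite stabilizers.
\end{proposition}

\begin{proof}
Choose a smooth surjection $W\to\cX$ from an affine scheme. The diagonal of $Y$ is a monomorphism of finite type, hence quasi-affine, and the diagonal of $\pi$ is affine. So $\cX$ has quasi-affine diagonal over $\bZ$, and $W\to\cX$ is quasi-affine. Lemma \ref{lem:embed} gives an immersion $W\to\bV(\cF)$ with $\cF$ coherent. Apply Proposition \ref{prop:birational}, and then apply Proposition \ref{prop:flag} to the pullback of $\cF$. We obtain a model $h\colon\cX'\to\cX$ on which $\cE=h^*\cF/\cF_0$ is an iterated extension of pointwise torsion line bundles $\cL_1,\dots,\cL_n$. Let $x$ be a geometric point of $\cX'$, with stabilizer $G_x$, and write $\cE_x$ for the fiber of $\cE$.

First, $G_x$ acts faithfully on $\cE_x$. Indeed, $W'=W\times_\cX\cX'$ is an algebraic space, smooth and surjective over $\cX'$, and immersed in $\bV(h^*\cF)$. By smoothness $W'$ is reduced, and the open substack where $\cF_0$ vanishes has dense preimage in $W'$. Hence $W'$ lies in the closed substack $\bV(\cE)\subset\bV(h^*\cF)$. A lift of $x$ to $W'$ is therefore a vector in $\cE_x^\vee$. Its stabilizer in $G_x$ is its automorphism group as a point of $W'$, which is trivial.

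Second, $\cE_x\cong\bigoplus_i\cL_{i,x}$ as a representation of $G_x$. To see this, pass to an affine \'etale neighborhood of $\pi'(x)$ in $Y'$, which does not change $G_x$. Taking global sections on $\cX'$ is then exact on quasi-coherent sheaves. Hence so is $\operatorname{Hom}(\cL_i,-)$, and all the extensions split.

Choose $m>0$ divisible by the orders of the characters $\cL_{i,x}$. The two statements together embed $G_x$ in $\mu_m^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
By (A), $\pi$ has affine diagonal. We show by Noetherian induction that every reduced closed substack $\cZ\subset\cX$ receives a surjection of finite type from a scheme proper over $Y$. Since we may take disjoint unions, we can assume that $\cZ$ is integral. By (G2), it has a good moduli space that is closed in $Y$. Proposition \ref{prop:finite} gives a model $\cZ'$ of $\cZ$ with finite stabilizers. Let $\pi'\colon\cZ'\to Y'$ be its good moduli space, so that $Y'$ is proper over $Y$.

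The diagonal of $\cZ'$ is quasi-finite, so (B) gives a finite surjection $q\colon P_1\to\cZ'$ from a scheme. By (G2) and (G4) we have $P_1=\Spec_{Y'}\pi'_*q_*\cO_{P_1}$, which is finite over $Y'$ by (G3). Thus $P_1$ is proper over $Y$. The image of $P_1$ in $\cZ$ is constructible and dense, so it contains a nonempty open substack. By induction, the complement of this open substack is the image of a scheme $P_2$ of the required kind. Take $P_1\sqcup P_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
By (G1), Theorem \ref{thm:cover} applies to $\cX\times_YZ\to Z$. It gives a surjection $P\to\cX\times_YZ$ from a scheme that is proper and surjective over $Z$. For each of the finitely many generic points $\eta$ of $Z$, choose a closed point $z_\eta$ of the fiber $P_\eta$, and let $Z_\eta'$ be its reduced closure in $P$. Then $Z'_\eta$ is integral and proper over $Z$, with image $\overline{\{\eta\}}$, and its function field is finite over $\kappa(\eta)$. So $Z'=\bigsqcup_\eta Z'_\eta$ is an alteration of $Z$, and $Z'\to P\to\cX$ is the required lift.
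\end{proof}

To obtain Remark \ref{rmk:main}(i), note that $P_\eta$ surjects onto the fiber of $\pi$ over $f(\eta)$. A closed point of that fiber therefore has nonempty closed preimage in $P_\eta$, and we choose $z_\eta$ in this preimage.

\section{Proof of Theorem \ref{thm:rational}}

Take $P\to\cX\times_YZ$ as in the preceding proof, and let $\eta=\Spec K$ be the generic point of $Z$. The map $\widetilde f$ gives a $K$-point of $\cX\times_YZ$. The fiber of $P$ over this point is a nonempty algebraic space of finite type over $K$, so it has a point over some finite extension $L/K$. The image of $\Spec L$ in $P_\eta$ is a closed point $z$, with $K\subset\kappa(z)\subset L$. As before, the reduced closure $Z_1$ of $z$ in $P$ is an alteration of $Z$.

The integral closure of $\cO_{Z_1}$ in $L$ is the filtered union of its coherent subalgebras, and one of these has generic stalk $L$. Its relative spectrum $Z'$ is an integral scheme, finite over $Z_1$, with function field $L$. Let $g\colon Z'\to Z$ and $s\colon Z'\to P\to\cX$ be the induced maps. Then $g$ is an alteration, and $s$ and $\widetilde fg$ are isomorphic on $\Spec L$ by construction. Since the diagonal of $\cX$ is of finite presentation, this isomorphism extends over a dense open subscheme of $Z'$. \qed

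\end{document}
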